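# Periodic Instantons at All Energies in the $O(3)$ Non-linear Sigma Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the periodic instantons of the two dimensional $O(3)$ sigma model with a mass term, which are known from numerical work and from expansions at the two ends of the energy range. We prove that a connected family of them joins the sphaleron to the instanton of zero size. They therefore exist at every energy below the sphaleron energy, and with every period below $2\pi/(\sqrt3\,m)$. Every periodic instanton has period $\beta<2\sqrt6/m$. At low energy every one obeys $g^2E/m=(4+o(1))\,\omega\exp[-(\omega-1)^2]$, where $\omega=2\pi/(m\beta)$. This fixes the relation between period and energy, including the prefactor.

---

In a theory with many topologically distinct vacua, transitions at finite energy $E$ are described semiclassically by periodic instantons [1]. These are Euclidean solutions with two turning points. A solution with period $\beta$ and action $S$ contributes $\exp(-W)$ to the probability, where $W=S-E\beta$. The dependence of $\beta$ on $E$ decides whether tunneling gives way to thermal activation smoothly or abruptly.

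The $O(3)$ sigma model with a mass term [2] is a standard analog of the electroweak theory for this problem. Tinyakov, Mottola and Habib [3] found its periodic instantons numerically for $1\lesssim g^2E/m\le 8$, and described them at low energy by a dilute chain of instantons and anti-instantons. They observed that the period increases with energy and inferred a sharp crossover. This picture was developed in [4,5], and the slope of $\beta(E)$ at the sphaleron was computed perturbatively in [6]. The $SU(2)$-Higgs theory has been studied numerically [7]. We know of no proof that the solutions of the sigma model exist away from the sphaleron, and of no error control for the dilute chain. In this letter we supply both, and we bound the period at all energies.

The action for the unit vector $n$ is
$$S=\frac1{g^2}\int dx\,d\tau\left[\tfrac12|\nabla n|^2+m^2(1+n_3)\right].\tag1$$
We set $m=g=1$. Units are restored by $\beta\to m\beta$, $E\to g^2E/m$ and $S\to g^2S$. We write $z=x+i\tau=re^{i\vartheta}$, $(x_1,x_2)=(x,\tau)$, $n_\perp=(n_1,n_2)$, and
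$$h=1+n_3,\qquad V=|\nabla n|^2+h,\qquad L=-\Delta+1-V .$$
The field equations are then
$$Ln_1=Ln_2=0,\qquad Ln_3=-1,\qquad\text{so that}\quad Lh=-V.\tag2$$
The sphaleron $n^s=(2\,{\rm sech}\,x\tanh x,\;0,\;2\,{\rm sech}^2x-1)$ has energy $E_{sph}=8$. Its negative mode has eigenvalue $-3$, which defines $\beta_{crit}=2\pi/\sqrt3$.

Put $b=\beta/4$ and $\omega=2\pi/\beta$. By a *periodic instanton* we mean a smooth solution of (2) that tends uniformly to $-e_3$ as $|x|\to\infty$ and satisfies
$$n(-x,\tau)=(-n_1,n_2,n_3),\qquad n(x,-\tau)=(n_1,-n_2,n_3),\qquad n(x,2b-\tau)=n(x,\tau),\tag3$$
$$n(0)=e_3,\qquad n_1>0\ \text{ for }x>0,\qquad n_2>0\ \text{ for }0<\tau<2b.\tag4$$
Conditions (3) are those of [3], with the origin moved to the center of the instanton. Conditions (4) say that a quarter of the cell is mapped into a quarter of the sphere, and they exclude repeated traversals of a shorter orbit. The turning points bound the strip $\Sigma=\{|\tau|\le b\}$, and $h$ and $V$ have period $2b$. The action $S$ is taken over one full period, and the energy is
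$$E=\int dx\left(\tfrac12|\partial_xn|^2-\tfrac12|\partial_\tau n|^2+h\right).$$
We define the size $\rho$ by $\max|\nabla n|^2=8/\rho^2$, which agrees with the usual size for the instanton of the massless model.

**Theorem.**

**(A)** *Every periodic instanton has $\beta<2\sqrt6$.*

**(B)** *There is a connected set of solutions, consisting of periodic instantons and the sphaleron at $\beta_{crit}$, on which $\rho$ takes arbitrarily small values. It contains a periodic instanton of every energy $0<E<E_{sph}$, and one of every period $0<\beta<\beta_{crit}$.*

**(C)** *For any sequence of periodic instantons the limits $E\to0$, $\beta\to0$ and $\rho\to0$ are equivalent. In this limit*
$$\rho=\frac{1+o(1)}{\omega}\,e^{-(\omega-1)^2/2},\qquad E=(4+o(1))\,\omega\,e^{-(\omega-1)^2},\qquad S=8\pi+(4\pi+o(1))\rho^2 .\tag5$$

We prove (A) first, then (C), and finally (B). Several of the tools are borrowed. Positive solutions of a linear equation are used in a similar way for minimal surfaces [8] and for sphere-valued maps [9]. The rescaling arguments go back to [10]. An instanton core has been matched to a Bessel tail for magnetic skyrmions in [11]. Below, $C$ and $c$ denote positive constants independent of the solution, and $B_r$ is the disc $|z|<r$.

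The starting point is the sign condition (4). If $f>0$ solves $Lf=0$ in some domain and $\psi$ vanishes on its boundary, Jacobi's identity gives
$$\int|\nabla\psi|^2+(1-V)\psi^2=\int f^2|\nabla(\psi/f)|^2\ge0 .\tag6$$
This applies in the strips $0<\pm\tau<2b$ and in the half-planes $\pm x>0$. In the half-planes we may also take $\psi$ periodic and integrate over one period. The choice $\psi=h\varphi$ gives
$$\int\varphi^2hV\le\int h^2|\nabla\varphi|^2.\tag7$$
We draw three consequences.

First, if (6) holds in a disc of radius $R$, then $|\nabla n|\le C(1+1/R)$ at its center. Otherwise, rescale about a point that maximizes $|\nabla n|$ times the distance to the boundary of the disc of radius $\min(R,1)$. The limit is a non-constant harmonic map of the plane with $\int|\nabla n|^2\psi^2\le\int|\nabla\psi|^2$. A logarithmic cutoff $\psi$ shows that this is impossible. Each $z\in\Sigma$ is the center of an admissible disc of radius $r/\sqrt2$, so
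$$|\nabla n|\le C(1+1/r)\quad\text{in }\Sigma.\tag8$$

Second, suppose that $h<1$ on a line $x=x_0>0$. Insert $\psi=\max(n_3,0)$, restricted to $x>x_0$, into (6). The left side equals $-\int\psi$, so $h\le1$ for $x>x_0$. Wherever $h\le1$ we have $\Delta h=h+V(1-h)\ge h$. The maximum principle therefore gives
$$h\le e^{-(|x|-x_0)}\max_{x=x_0}h\qquad\text{for }|x|\ge x_0.\tag9$$

Third, (7) with a logarithmic cutoff shows that $\int h^2\le C/\ln|x|$ over a unit disc at large $|x|$. By (8), $h\to0$ uniformly over all periodic instantons. Then (9) and interior estimates for (2) give a universal $R_0$ such that
$$|n+e_3|+|\nabla n|\le Ce^{-|x|/2}\qquad\text{for }|x|\ge R_0.\tag{10}$$

We also need conservation of the stress tensor. With $\Phi=\partial_zn\cdot\partial_zn$ it reads
$$\partial_{\bar z}\Phi=\tfrac12\partial_zh.\tag{11}$$
It implies that $E$ is independent of $\tau$. It also implies that the first integral below is independent of $x$, and hence zero. Integrating that relation over $x$ gives the second:
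$$\int_{-b}^b\left(|\partial_xn|^2-|\partial_\tau n|^2-2h\right)d\tau=0,\qquad\qquad bE=\int_\Sigma h.\tag{12}$$
In particular $E>0$. Multiplying (11) by $z^j$ and integrating over $B_r$ gives
$$\int_0^{2\pi}\Phi z^{j+1}d\vartheta=\frac{r^2}2\int_0^{2\pi}hz^{j-1}d\vartheta-j\int_{B_r}hz^{j-1}.\tag{13}$$
For $j=1$ this is the Pohozaev identity,
$$P(r)\equiv\frac12\int_0^{2\pi}\left(|\partial_\vartheta n|^2-r^2|\partial_rn|^2\right)d\vartheta=2\int_{B_r}h-r^2\int_0^{2\pi}h\,d\vartheta.\tag{14}$$
Finally, let $J=n\cdot(\partial_xn\times\partial_\tau n)$ and $e_\pm=\frac14|\nabla n|^2\pm\frac12J$. Then $e_\pm\ge0$ and $e_+e_-=|\Phi|^2$.

We can now prove (A). Define $U=\int h\,dx$, $M=\int h^2dx$ and $N=\int|\partial_\tau n|^2dx$. Since $\int V\,dx=2E+2N-U$, the equation for $h$ gives
$$U''=2E+2N-\int Vh\,dx .$$
Multiply by $\tau^2$ and integrate from $0$ to $b$, using $U'(b)=0$. The last term is bounded by (7) with $\varphi=\min(\tau,2b-\tau)$, and we obtain
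$$\tfrac23Eb^3\le\int_0^b\left(M-2\tau U'-2\tau^2N\right)d\tau .$$
Because $|\partial_\tau h|^2\le(1-n_3^2)|\partial_\tau n|^2$, the Schwarz inequality gives $U'^2\le(2U-M)N$. Hence $-2\tau U'\le2\tau^2N+U-M/2$. Using $M<2U$ and (12), we find
$$\tfrac23Eb^3\le\int_0^b\left(U+\tfrac12M\right)d\tau<2\int_0^bU\,d\tau=Eb .$$
Thus $b^2<3/2$, which is (A). From now on we use freely that $b$ is bounded.

We turn to (C). Multiplying $Ln_2=0$ by $n_2$ and integrating over $0<\tau<2b$ gives $\max V\ge1+\omega^2$. Therefore
$$8/\rho^2\ge\omega^2-1,\tag{15}$$
and $\beta\to0$ forces $\rho\to0$. If instead $\rho$ is bounded below, then so is $b$, and all derivatives of $n$ are bounded. In that case $h(0)=2$ and (12) bound $E$ from below. It therefore suffices to study a sequence with $\rho\to0$. We pass to subsequences when necessary.

By (8), the maximum of $|\nabla n|$ in $\Sigma$ is attained within a distance $C\rho$ of the origin. So $n(\rho z)$ converges smoothly on compact sets to a harmonic map $\tilde n$ with $\max|\nabla\tilde n|^2=8$. The function $\Phi$ of $\tilde n$ is entire and bounded, hence constant. If $b/\rho\to\infty$, this constant vanishes by (8). If $b/\rho$ has a finite limit, which is positive by (15), the constant is real by (3) and vanishes by (12). In either case $e_+e_-=0$. Harmonic maps are real analytic, so
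$$w=\frac{\tilde n_1+i\tilde n_2}{1+\tilde n_3}$$
is meromorphic in $z$ or in $\bar z$. A finite limit of $b/\rho$ is now excluded, because $\partial_\tau w$ would vanish on a line and $w$ would be constant. Hence $b/\rho\to\infty$.

By (4) and the open mapping theorem, $w$ has no pole away from the origin, and $w(0)=0$. The function ${\rm Re}\,w$ is positive and harmonic for $x>0$ and vanishes at $x=0$, so it is a multiple of $x$. Likewise ${\rm Im}\,w$ is a positive multiple of $\tau$. Conformality and the normalization give $w=z$. Thus, smoothly on compact sets,
$$n_i(\rho z)\to\frac{2x_i}{1+r^2},\qquad h(\rho z)\to\frac2{1+r^2}.\tag{16}$$

The next task is to control the field between the scales $\rho$ and $b$, where further instantons might in principle appear. For $i=1,2$ define
$$y_i(r)=\frac1\pi\int_0^{2\pi}n_i\,\frac{x_i}r\,d\vartheta>0,\qquad A_i=\frac r2\,(y_i-ry_i'),$$
and put $y=y_1+y_2$ and $A=A_1+A_2$. Regard $|x_i|$ as the radial coordinate of $\mathbb R^3$. Then $q=n_i/x_i$ is a positive solution of $(-\Delta+1-V)q=0$ in four dimensions. For $r\le b$, (8) gives $V\le C/r^2$ on $r/4\le|z|\le7r/4$. Harnack's inequality and interior estimates then give
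$$c\,y_i(r)\le\frac{r\,n_i}{x_i}\le Cy_i(r),\qquad r|\nabla n_i|\le Cy_i(r)\qquad\text{for }\frac r2\le|z|\le\frac{3r}2.\tag{17}$$
By iteration, the values of $y_i$ at two radii $r<r'\le b$ differ by at most a factor $C(r'/r)^p$, with $p$ universal. Green's identity for the harmonic function $x_i$ gives
$$2\pi A_i(r)=\int_{B_r}(V-1)\,n_ix_i.\tag{18}$$

Fix a large constant $\Lambda$. Let $r_1\le b$ be the largest radius such that $ry'\le-y/2$ on $[\Lambda\rho,r_1]$. By (16), $r_1/\rho\to\infty$. On this interval $y\le(C/\Lambda)(\Lambda\rho/r)^{1/2}$. By (17) the field therefore stays near $-e_3$, and $V\le Cy^2/r^2$. Equation (18) now gives $A'\le Cy^3$, whose integral shows that $A\le C\rho$. Since $A\ge3ry/4$, we have $y\le C\rho/r$. Hence, for $r\le r_1$,
$$h\le\frac{C\rho^2}{(\rho+r)^2},\qquad V\le\frac{C\rho^2}{(\rho+r)^4}.\tag{19}$$
Dominated convergence in (18), with the profile (16), yields
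$$A_i(r)=2\rho+o(\rho)+O(\rho r^2)\qquad\text{for }\rho\ll r\le r_1.\tag{20}$$

We claim that $r_1\ge cb$. Suppose instead that $r_1/b\to0$. By (17), the functions $(r_1/\rho)\,n_i(r_1z)$ converge in $C^1$ on compact subsets of the punctured plane to harmonic functions. Divided by $x_i$, the limits are positive harmonic functions on $\mathbb R^4\setminus\{0\}$. By Bôcher's theorem and (20), the limits are
$$x_i\,(2/r^2+c_i),\qquad c_i\ge0 .$$
The equality $ry'=-y/2$ at $r_1$ gives $c_1+c_2=4/3$. It follows that $P(r_1)=(16\pi/3+o(1))\rho^2/r_1^2$. On the other hand, (14) and (19) give $P(r_1)\le C\rho^2\ln(r_1/\rho)$. Consequently $\rho/r_1\le\exp(-c/r_1^2)$, and for $r_1\le r\le b$,
$$y(r)\le C(\rho/r_1)(b/r_1)^p\to0 .$$
The field is thus near $-e_3$ for $r_1\le|z|\le3b/2$. By (9), $h\le1$ in all of $\Sigma\setminus B_{r_1}$. There $h$ is subharmonic, so it is bounded by its maximum on $|z|=r_1$, which is at most $C\rho^2/r_1^2$. The limits above are then bounded at infinity, so $c_1=c_2=0$. This contradiction proves the claim.

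By (17), the bounds (19) now hold in the whole square $|x|,|\tau|\le b$. Outside it, (9) and interior estimates give
$$h+b^2V\le C(\rho/b)^2e^{-|x|}\qquad\text{for }|x|\ge b.\tag{21}$$
Hence $\int_\Sigma h\le C\rho^2[\ln(b/\rho)+1/b]$.

To bound $E$ from below, apply (20) at a small fixed multiple of $b$, where it gives $A_1\ge\rho$. Then (17) gives $n_1(b,b)\ge c\rho/b$, while $n_1(0,b)=0$. Evaluating the energy at the turning point, we get $E\ge c\rho^2/b^3$. Comparison with (12) shows that
$$b^{-2}\le C\ln(1/\rho).\tag{22}$$
We write $O^*(f)$ for a quantity bounded by $Cf$ times a fixed power of $\ln(1/\rho)$. By (22), every power of $1/b$ is $O^*(1)$.

We can now compute the field outside the core. Set $d=2b$ and $\sigma_i=Vn_i$. Equations (2) and (3) give
$$n_i(z)=\int_\Sigma G_i(z-z')\,\sigma_i(z')\,d^2z',\qquad G_i(z)=\frac1{2\pi}\sum_{j\in\mathbb Z}\epsilon_i^j\,K_0(|z-ijd|),$$
where $\epsilon_1=1$, $\epsilon_2=-1$, and the $i$ in $ijd$ is the imaginary unit. Write $G_i=K_0(r)/2\pi+H_i$. The function $H_i$ is even in $x$ and in $\tau$. For $|\tau|\le3b/2$ its derivatives of order $l\ge2$ are bounded by $Cb^{-l}$. By parity, $\sigma_i$ has zero integral and only one non-zero first moment,
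$$2\pi a_i=\int_\Sigma\sigma_ix_i,\qquad a_i=(2+o(1))\rho .$$
The value of $a_i$ follows as in (20). Therefore
$$R_i\equiv n_i+2\pi a_i\partial_iG_i=\int_\Sigma\left[G_i(z-z')-G_i(z)+z'\cdot\nabla G_i(z)\right]\sigma_i(z')\,d^2z' .$$
For $\rho\le r\le b/2$ we estimate this integral in three regions, using (19) and (21).

1. For $|z'|\le r/2$ the bracket is $O(|z'|^2/r^2)$, and the contribution is $O(\rho^2/r^2)$.
2. In the rest of the square the bracket is $O\big(|z'|/r+|\ln(|z-z'|/r)|\big)$, and the contribution is $O(\rho^3/r^3)$.
3. The region $|x'|\ge b$ contributes $O^*(\rho^3/r)$.

Since $(-\Delta+1)R_i=\sigma_i$ away from the origin, interior estimates also control the gradient:
$$|R_i|+r|\nabla R_i|\le C\rho^2/r^2\qquad\text{for }2\rho\le r\le b/4.\tag{23}$$

In this range $-2\pi\partial_iG_i=x_i/r^2+O\big(r(b^{-2}+|\ln r|)\big)$. It follows that
$$h=\frac{a_1^2x^2+a_2^2\tau^2}{2r^4}+O(\rho^3/r^3)+O\big(\rho^2(b^{-2}+|\ln r|)\big).$$
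Integrate this outside a large multiple of $\rho$, and use (16) inside. With $a^2=(a_1^2+a_2^2)/2$ the result, for $\rho\ll r\le b/4$, is
$$\int_{B_r}h=\pi a^2\ln(r/\rho)+o(\rho^2)+O\big(\rho^2r^2(b^{-2}+|\ln r|)\big).\tag{24}$$

We match on the circle $r=\rho^{1/4}$. The expansion of $K_1=-K_0'$, together with (23), gives
$$n_i=Y_i\,\frac{x_i}r+O(\rho^{3/2}),\qquad Y_i=a_i\Big(\frac1r+r\lambda_i\Big),\qquad\lambda_i=\frac12\Big(\ln\frac r2+\gamma-\frac12\Big)+k_i .\tag{25}$$
Here $\gamma$ is Euler's constant and $k_i=-2\pi\,\partial_i^2H_i(0)$. The same error bound holds after applying $r\nabla$. The component $n_3$ contributes only $O(\rho^4/r^4)=O(\rho^3)$ to $r^2\Phi$.

Take first $j=3$ in (13). The left side is $\frac\pi2(a_1^2-a_2^2)+O^*(\rho^{5/2})$, and the right side is $O(\rho^{5/2})$. Hence
$$a_i=a\,\big(1+O^*(\rho^{1/2})\big).$$
Next, with $k=k_1+k_2$, the left side of (14) is
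$$\frac\pi2\sum_i\left(Y_i^2-r^2Y_i'^2\right)+o(\rho^2)=2\pi a^2\Big(\ln\frac r2+\gamma+k\Big)+o(\rho^2).$$
By (24), its right side is $2\pi a^2\ln(r/\rho)-\pi a^2+o(\rho^2)$. The matching radius cancels, and
$$\ln\frac2\rho-\gamma-\frac12=k+o(1),\qquad k=4\sum_{j\ge1,\ j\ \rm odd}\frac{K_1(jd)}{jd}-2\sum_{j\ge1}(-1)^jK_0(jd).\tag{26}$$
The sums are bounded when $d$ is bounded below. So $\rho\to0$ forces $\beta\to0$.

To expand $k(d)$ we use its Mellin transform, which for ${\rm Re}\,s>2$ is
$$2^{s-1}\zeta(s)\,\Gamma(s/2)^2\left[\frac{2-2^{1-s}}{s-2}+1-2^{1-s}\right].$$
Move the inversion contour to ${\rm Re}\,s=-1$. The poles at $s=2,1,0$ give
$$k=\frac{\pi^2}{2d^2}-\frac\pi d+\ln\frac{2\pi}d-\gamma+O(d).$$
Since $\omega=\pi/d$, equation (26) becomes the first formula of (5). Equation (24) at $r=b/4$, with (19) and (21), gives
$$\int_\Sigma h=\pi a^2\ln(b/\rho)+O(\rho^2/b)=(2\pi+o(1))\,\omega^2\rho^2 .$$
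By (12), $E=(4+o(1))\,\omega^3\rho^2$. This is the second formula, and it shows that $E\to0$.

For the action we split $\Sigma$ along the same circle $r=\rho^{1/4}$. Outside it, the Lagrangian is $\frac12(|\nabla n_\perp|^2+|n_\perp|^2)+O(V|n_\perp|^2)$. Integrating by parts with (2), we find that the outer action is
$$-\frac\pi2\sum_irY_iY_i'+o(\rho^2)=\pi a^2\Big(\frac1{r^2}-\frac12\Big)+o(\rho^2).$$
Inside, $\frac12|\nabla n|^2=J+2e_-$. By (4) the field avoids $-e_3$ in $B_r$, and the azimuth $\phi$ of $n_\perp$ winds once on the boundary. Stokes' theorem, (25) and (26) give
$$\int_{B_r}J=\oint(2-h)\,d\phi=4\pi-\pi Y_1Y_2+o(\rho^2)=4\pi-\pi a^2\Big(\frac1{r^2}+\ln\frac r\rho-1\Big)+o(\rho^2).$$
Adding these two terms and (24), we obtain
$$\frac S2=4\pi+\frac{\pi a^2}2+2\int_{B_r}e_-+o(\rho^2).$$

It remains to bound $e_-$. Solve (11) in $B_{b/4}$ by the Cauchy–Pompeiu formula, whose boundary term is $O^*(\rho^2)$ for $z\in B_r$. The source is odd and is bounded by $C\rho^2/(\rho+|z'|)^3$. For $|z|\ge\rho$, oddness allows us to subtract $1/z$ from the kernel $1/(z-z')$. This gives $\Phi=O^*\big(\rho^2/(\rho+|z|)^2\big)$ in $B_r$. By (16) and (23), $e_+\ge c\rho^2/(\rho+|z|)^4$ there. Hence $e_-=|\Phi|^2/e_+=O^*(\rho^2)$, and its integral over $B_r$ is $o(\rho^2)$. This gives the last formula of (5) and completes the proof of (C).

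To prove (B) we continue the solution away from the sphaleron. Put $\tau=bt$ to fix the domain, and write $\nabla_b$ and $\Delta_b$ for the original operators in the new variables. Let $X$ be the Banach space of $C^1$ fields $u$ with values in $\mathbb R^3$, with the symmetries (3) and with finite norm $\sup e^{|x|/4}(|u|+|\nabla u|)$. Write $n=u-e_3$. On the open set where $b>0$ and $\inf|n|>0$, define
$$F(b,u)=u-(-\Delta_b+1)^{-1}\left[\Big(|\nabla_bu|^2+\frac12|u|^2\Big)\frac n{|n|^2}\right].\tag{27}$$
The bracket decays like $e^{-|x|/2}$, and the resolvent maps such functions to $C^{1,\alpha}$ functions with the same decay. So $F$ is a smooth, locally compact perturbation of the identity. At a zero of $F$, direct calculation gives $(\Delta_b-1)(|n|^2-1)=0$. Hence $|n|=1$, and (27) reduces to (2). The sphaleron $u^s$ is a zero for every $b$.

The linearization at $u^s$ splits into a block for $(v_1,v_3)$ and a block for $v_2$. A null vector of the first block satisfies $(\Delta_b-1)(n^s\cdot v)=0$, so it is tangent to the sphere. Its amplitude is odd in $x$ and is annihilated by $-\Delta_b+1-2\,{\rm sech}^2x$. This operator is strictly positive on odd functions, so the first block is invertible for every $b$.

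The second block is $1-(-\Delta_b+1)^{-1}\,6\,{\rm sech}^2x$. The largest eigenvalue of its compact part is simple and equals $6/[\kappa(\kappa+1)]$, where $\kappa^2=1+\omega^2$. It increases with $b$ and crosses $1$ at $b_c=\beta_{crit}/4$. The Leray–Schauder index of $u^s$ therefore changes sign at $b_c$.

Let $\mathcal Z$ be the closure of the set of zeros with $u\ne u^s$. Rabinowitz's theorem [12] states that, when the index changes in this way, $(b_c,u^s)$ belongs to $\mathcal Z$, and its component $\mathcal C$ either is not compact or contains a point $(b,u^s)$ with $b\ne b_c$. We exclude the second alternative by showing that (4) persists along $\mathcal C$.

For a zero of $F$, let $\mu_i$ be the largest eigenvalue of $(-\Delta_b+1)^{-1}V$ among functions with the symmetries of $n_i$. It is simple, and its eigenfunction has one sign in the quarter cell. The eigenvalues depend continuously on $(b,u)$. Consider the closed set $\mathcal P$ of zeros with $n(0)=e_3$ and $\mu_1=\mu_2=1$. The only sphaleron point in $\mathcal P$ is $(b_c,u^s)$.

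If $n(0)=e_3$, then $n_1\not\equiv0$, since otherwise $n=e_3$ on the whole line $\tau=0$. If also $\mu_1=1$, we may therefore choose the sign of $n_1$ so that $n_1>0$ for $x>0$. Suppose in addition that $n_2\equiv0$. Then $n=e_3$ on the line $x=0$, so $v=n^s-n$ vanishes there. By (2),
$$Lv=(V^s-V)\,n^s,\qquad L^sv=(V^s-V)\,n,$$
where the superscript refers to the sphaleron. Hence $v\cdot(L+L^s)v=0$. Integrating over $x>0$ and using (6) for both operators shows that $v$ is $n_1^s$ times a constant vector. The conditions $|n|=1$, $n_2=0$ and $n_1>0$ force this vector to vanish, so $n$ is the sphaleron. Every other point of $\mathcal P$ has $n_2\not\equiv0$, and is a periodic instanton up to the signs of $n_1$ and $n_2$.

Now consider a zero with $u\neq u^s$ close to a point of $\mathcal P\cap\mathcal Z$. It has $n(0)=e_3$, since (3) allows only $\pm e_3$. In each symmetry class its second eigenvalue is less than $1$. As $n_1$ is an eigenfunction with eigenvalue $1$, we have $\mu_1=1$. The preceding paragraph shows that $n_2\not\equiv0$, and so $\mu_2=1$ as well. Thus $\mathcal P\cap\mathcal Z$ is open and closed in $\mathcal Z$, and $\mathcal C\subset\mathcal P$.

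It follows that $\mathcal C$ is not compact. By (A), (10) and (15), however, the part of $\mathcal C$ with $\rho\ge\rho_0$ is compact for every $\rho_0>0$. So $\rho$ takes arbitrarily small values on $\mathcal C$, and by (C) so do $\beta$ and $E$. These functions are continuous on the connected set $\mathcal C$ and equal $\beta_{crit}$ and $E_{sph}$ at the sphaleron. They therefore take every intermediate value. Fixing the signs of $n_1$ and $n_2$ is a continuous operation on $\mathcal C$, and (B) follows.

Let us compare these results with the earlier picture. Inverting (5) and restoring units gives, as $E\to0$,
$$\beta=\frac{2\pi+o(1)}{m\sqrt{\ln(m/g^2E)}},\qquad g^2W=8\pi-\frac{(2\pi+o(1))\,g^2E}{m\sqrt{\ln(m/g^2E)}}.\tag{28}$$
The form of this leading logarithm is due to [3], and the low energy expansion was pursued further in [4]. The formulas displayed in [3] have $\sqrt2\,\pi$ where (28) has $2\pi$. The full law (5) is much more accurate than (28), since its term linear in $\omega$ and its prefactor both change $E$ by unbounded factors. At $m\beta/2=1.3$, the smallest half-period reported in [3], it gives $g^2E/m\approx1.3$. This is close to the lower end of the energy range reported there.

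The law (5) also orders the low energy solutions. For each $\delta>0$ there is an $E_0$ such that any two periodic instantons with $(1+\delta)E\le E'\le E_0$ have $\beta<\beta'$. Their action exceeds $8\pi/g^2$, so at finite temperature they are more suppressed than an instanton–anti-instanton pair of zero size. By (A), no periodic instanton has period $1/T$ when $T\le m/(2\sqrt6)$. Within the class (3)–(4), this replaces the scaling argument given in [3] for $T\ll m$ by a proof with an explicit threshold.

We have not proved that $d\beta/dE>0$ along the whole branch, or that the solution at a given energy is unique. Nor have we excluded contributions to the rate from real or complex solutions outside the class (3)–(4). Our proof rests on the linear equation (2) and its positive solutions, and an extension to the electroweak theory would need a substitute for them.
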